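\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZP}{\mathbb{ZP}}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}

\title[Exchange graph conjectures via the Laurent phenomenon]
{The exchange graph conjectures for generalized cluster algebras
via the Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

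\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cao and Li that, in a generalized
cluster algebra over any semifield, the exchange graph is independent of the
coefficients, clusters determine seeds, and common cluster variables determine
adjacency. The Laurent phenomenon is the only theorem on cluster algebras that
the proof uses.
\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ1}, is built
from seeds by mutations, and its exchange graph records which sequences of
mutations lead to the same seed. Early in the theory they made the following
conjecture, in which $n$ is the rank.

\begin{Conjecture}[\cite{FZ2}, see also \cite{GSV}]\label{conj}
(a) The initial exchange matrix determines the exchange graph, whatever the
coefficients are.

(b) Two seeds of one cluster algebra that have the same cluster are equivalent.

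(c) Two clusters are joined by an edge precisely when their intersection
consists of $n-1$ cluster variables.
\end{Conjecture}

For standard cluster algebras, the proofs closest to this paper are as follows.

(1) Gekhtman, Shapiro and Vainshtein \cite{GSV} showed that (b) implies (c).
Using a compatible $2$-form, they proved (b) in geometric type, and both (a) and
(b) for nondegenerate exchange matrices.

(2) Cerulli Irelli, Keller, Labardini-Fragoso and Plamondon \cite{CKLP} proved
(a) for skew-symmetric matrices by categorification.

(3) Nakanishi \cite{N3} derived (a) and (b) for skew-symmetrizable matrices from
sign-coherence and Laurent positivity, both established in this generality in
\cite{GHKK}.

(4) Du and Li \cite{DL} deduced from the Laurent phenomenon that a cluster
determines its exchange polynomials, and so the columns of its exchange matrix up
to sign. They obtained (b) by fixing the signs with the cluster formula mentioned
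below, and noted that their method extends to generalized cluster algebras.

The generalized cluster algebras of Chekhov and Shapiro \cite{CS} allow exchange
relations with more than two terms. Cao and Li \cite[Theorem 4.23]{CL} proved all
of Conjecture \ref{conj} for them, with arbitrary coefficients. Their proof uses
a Jacobian identity called the cluster formula, principal coefficients, the
separation formulas, and the fact that $F$-polynomials have constant term $1$.
This last fact is equivalent to sign-coherence, on which every proof of (a) in
full generality known to us depends.

Our aim is to prove the theorem of Cao and Li (Theorem \ref{main} below) without
any of these tools. There are two steps. First, {\bf no cluster variable divides
another one}. Hence an equality between cluster variables can be read from a
denominator vector, and denominator vectors do not depend on the coefficients.
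Second, an equality between clusters therefore survives when we {\bf adjoin two
indices} to the exchange matrix. For a suitable enlargement, one row is never
changed by the original mutations, and this row fixes all the signs left open in
(4).

Several ingredients come from earlier work, although we prove all of them here.
Lemmas \ref{unit} and \ref{divide} adapt the arguments of Gei\ss, Leclerc and
Schr\"oer \cite{GLS} on units and irreducible elements. The evaluation of
subtraction-free expressions and the recursion for denominator vectors go back to
\cite{FZ4}. Comparing patterns through denominator vectors is the idea of
\cite{CL}, whose Lemma 4.20 is a version of Proposition \ref{criterion} for whole
clusters with principal coefficients. For standard cluster algebras that
proposition also follows from the deeper results of \cite{CL2}. Proposition
\ref{two} follows the proof of (b)$\Rightarrow$(c) in \cite{GSV}, and Lemma
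\ref{sign} is essentially \cite[Theorem 3.2]{DL}. Enlarged exchange matrices
occur in the last section of \cite{GSV} and in the extension theorem for periods
of \cite{N1}. What we believe to be new is the proof of (a) from the Laurent
phenomenon alone, and the determination of the signs by two extra indices.

Section 2 contains the definitions. Section 3 treats divisibility and its
consequences. In Section 4 we prove the theorem, and then add short proofs of the
results of \cite{CL} on $D$-matrix patterns and of the cluster formula.

\section{Preliminaries}

A {\bf semifield} $\PP$ is a multiplicative abelian group with a commutative,
associative addition $\oplus$ over which multiplication distributes. The group
$\PP$ is torsion-free \cite[Section 5]{FZ1}, so $\ZP$ is a domain. Let $\cF$ be a
field of rational functions in $n$ variables over the fraction field of $\ZP$. We
write $[a]_+=\max\{a,0\}$ and $X^{\bm}=\prod_i x_i^{m_i}$. Maxima, minima,
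inequalities and $[\ \cdot\ ]_+$ are taken componentwise on vectors, and
$\be_1,\dots,\be_n$ are the unit vectors.

Fix $R=\mathrm{diag}(r_1,\dots,r_n)$ with positive integers $r_k$, and a family
$Z=(z_{k,m})_{0\le m\le r_k}$ in $\PP$ with $z_{k,m}=z_{k,r_k-m}$ and
$z_{k,0}=z_{k,r_k}=1$.

\begin{Definition}[\cite{CS,N2}]
(i) A {\bf seed} $\Sigma=(X,Y,B)$ consists of a {\bf cluster}
$X=(x_1,\dots,x_n)$ of algebraically independent generators of $\cF$, a tuple
$Y\in\PP^n$, and an integer matrix $B=(b_{ij})$ such that $TB$ is skew-symmetric
for some diagonal matrix $T$ with positive integer diagonal entries.

(ii) Let $\bb_k$ be the $k$-th column of $B$. The $k$-th {\bf exchange
polynomial} of $\Sigma$ is
\begin{equation}\label{P}
P_k=\sum_{m=0}^{r_k}p_{k,m}\,X^{m[\bb_k]_++(r_k-m)[-\bb_k]_+},\qquad
p_{k,m}=\frac{z_{k,m}y_k^m}{\bigoplus_{l=0}^{r_k}z_{k,l}y_k^l}.
\end{equation}

(iii) The {\bf mutation} $\mu_k$ replaces $x_k$ by $x_k'=P_k/x_k$, keeps the
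other $x_i$, replaces $y_k$ by $y_k^{-1}$, and negates the $k$-th row and column
of $B$. For $i,j\ne k$ it replaces $y_i$ and $b_{ij}$ by
\begin{equation}\label{mut}
y_i\,y_k^{r_k[b_{ki}]_+}\Bigl(\bigoplus_{l=0}^{r_k}z_{k,l}y_k^l\Bigr)^{-b_{ki}}
\quad\text{and}\quad
b_{ij}+r_k\bigl(b_{ik}[-b_{kj}]_++[b_{ik}]_+b_{kj}\bigr).
\end{equation}
\end{Definition}

\begin{Remark}\label{basic}
(i) Mutation is an involution, and the same $T$ serves for the mutated matrix.

(ii) The case $R=I_n$ is the standard mutation. Multiplying the second expression
in \eqref{mut} by $r_j$ shows that $Q=BR$ changes by the standard matrix
mutation.

(iii) Since $b_{kk}=0$, the polynomial $P_k$ does not involve $x_k$. In
particular $x_k'\notin X$.
\end{Remark}

\begin{Definition}
Let $\TT_n$ be the $n$-regular tree, the edges at each vertex being labeled
$1,\dots,n$. An {\bf $(R,Z)$-cluster pattern} $M$ is a family of seeds
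$\Sigma_t=(X_t,Y_t,B_t)$, $t\in\TT_n$, in which the two ends of each edge labeled
$k$ are related by $\mu_k$. We write $x_{i;t}$, $x'_{i;t}$, $y_{i;t}$, $P_{i;t}$,
$b_{ij}^t$ and $Q_t=B_tR=(q_{ij}^t)$ for the data at $t$. The {\bf generalized
cluster algebra} $\cA$ is the $\ZP$-algebra generated by the {\bf cluster
variables} $x_{i;t}$.
\end{Definition}

\begin{Definition}
Two seeds of $M$ are {\bf equivalent}, written $\Sigma_t\simeq\Sigma_s$, if for
some $\sigma\in S_n$ and all $i,j$,
\begin{equation}\label{equiv}
x_{i;t}=x_{\sigma(i);s},\qquad y_{i;t}=y_{\sigma(i);s},\qquad
b_{ij}^t=b^s_{\sigma(i)\sigma(j)}.
\end{equation}
The vertices of the {\bf exchange graph} $\Gamma_M$ are the equivalence classes.
Two classes are joined if they have representatives adjacent in $\TT_n$.
\end{Definition}

Put $L_t=\ZP[x_{1;t}^{\pm1},\dots,x_{n;t}^{\pm1}]$. We quote one theorem.

\begin{Theorem}[Laurent phenomenon, {\cite[Theorem 2.5]{CS}}; see \cite{N2} for
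this notation]\label{laurent}
In every $(R,Z)$-cluster pattern, $\cA\subseteq L_t$ for all $t\in\TT_n$.
\end{Theorem}

The elements $pX_t^{\bm}$ with $p\in\PP$ and $\bm\in\mathbb Z^n$ form a
$\mathbb Z$-basis of $L_t$. Up to sign they are the only units of $L_t$. Indeed,
$\PP$ is torsion-free, so a unit and its inverse lie in a subring which is a
Laurent polynomial ring over $\mathbb Z$.

\section{Divisibility of cluster variables and related results}

\subsection{Subtraction-free expressions}
Fix $s\in\TT_n$. For $0\ne f\in L_s$, let $-\bd^s(f)$ be the minimum of the
exponent vectors of $X_s$ that occur in $f$. The vector $\bd^s(f)$ is the {\bf
denominator vector} of $f$. As $\ZP$ is a domain, $\bd^s$ extends to a group
homomorphism $\cF^\times\to\mathbb Z^n$.

\begin{Lemma}\label{free}
(i) If $x,w$ are cluster variables and $x=\pm pw$ with $p\in\PP$, then $x=w$.

(ii) We have $\bd^s(x_{i;s})=-\be_i$, and for all $t$ and $k$,
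\begin{equation}\label{rec}
\bd^s(x'_{k;t})=-\bd^s(x_{k;t})+\max\Bigl\{\sum_l[q_{lk}^t]_+\bd^s(x_{l;t}),\
\sum_l[-q_{lk}^t]_+\bd^s(x_{l;t})\Bigr\}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $N$ be the set of nonempty finite sums $\sum_a p_aX_s^{\bm_a}$ with
$p_a\in\PP$. Such a sum is nonzero and determines its summands with their
multiplicities, so we may define $\nu(\sum_a p_aX_s^{\bm_a})=\bigoplus_a p_a$.
This map is multiplicative, so it extends to the group $\cF_+$ of quotients of
elements of $N$. The set $\cF_+$ is closed under addition, and for
$f,g\in\cF_+$,
\[
\nu(f+g)=\nu(f)\oplus\nu(g),\qquad \bd^s(f+g)=\max\{\bd^s(f),\bd^s(g)\}.
\]
These rules hold in $N$ because nothing cancels, and they pass to $\cF_+$ by
taking a common denominator.

(i) Since $\bigoplus_m p_{k,m}=1$ in \eqref{P}, induction on the distance from
$s$ shows that every cluster variable lies in $\cF_+$ and is sent to $1$ by
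$\nu$. As $x+pw\in\cF_+$ is nonzero, the sign is $+$. Applying $\nu$ gives $p=1$.

(ii) The image under $\bd^s$ of the $m$-th term of $P_{k;t}$ is an affine
function of $m$. So in each coordinate the maximum is attained at $m=r_k$ or
$m=0$.
\end{proof}

\subsection{Divisibility}

\begin{Lemma}\label{unit}
If $f\in\cA$ is a unit of $L_t$, then $f=\pm pX_t^{\bm}$ with $p\in\PP$ and
$\bm\ge0$.
\end{Lemma}

\begin{proof}
Suppose that $f=\pm pX_t^{\bm}$ with $m_k<0$, and let $t'$ be the neighbor of $t$
in direction $k$. The ring $L_{t'}$ contains $f$ and $x_{k;t}$ by Theorem
\ref{laurent}, and it contains $x_{i;t}^{\pm1}$ for $i\neq k$. Hence it contains
$x_{k;t}^{-1}$, and $P_{k;t}=x_{k;t}x_{k;t'}$ is a unit of $L_{t'}$. But
$P_{k;t}$ is a sum of $r_k+1\ge2$ basis elements of $L_{t'}$, not necessarily
distinct. Such a sum is not a unit.
\end{proof}

\begin{Lemma}\label{divide}
If $x,w$ are cluster variables and $w\in x\cA$, then $x=w$.
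\end{Lemma}

\begin{proof}
Write $w=x_{k;t}=xf$ with $f\in\cA$. Both factors lie in $L_t$, so both are units
of $L_t$. By Lemma \ref{unit} their exponent vectors are nonnegative, and these
vectors add up to $\be_k$. Since $x\notin\ZP$, the exponent vector of $x$ is
$\be_k$. Thus $x=\pm pw$, and Lemma \ref{free}(i) applies.
\end{proof}

\begin{Proposition}\label{criterion}
We have $x_{i;t}=x_{j;s}$ if and only if $\bd^s(x_{i;t})=-\be_j$.
\end{Proposition}

\begin{proof}
If $\bd^s(x_{i;t})=-\be_j$, then
$x_{i;t}\in x_{j;s}\,\ZP[X_s]\subseteq x_{j;s}\cA$, and Lemma \ref{divide}
applies. The converse is clear.
\end{proof}

\begin{Proposition}\label{two}
Suppose that $X_s$ consists of the $x_{i;t}$ with $i\neq k$ and one further
variable $w$. Then $w=x_{k;t}$ or $w=x'_{k;t}$.
\end{Proposition}

\begin{proof}
Put $x=x_{k;t}$ and $L=\ZP[x_{i;t}^{\pm1}:i\ne k]$, and let $K$ be the fraction
field of $L$. Then $L_t=L[x^{\pm1}]$ and $L_s=L[w^{\pm1}]$. Let $w'$ be the
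variable that replaces $w$ when $\Sigma_s$ is mutated. We have $w,w'\in L_t$ and
$ww'\in K^\times$, so $K[w^{\pm1}]\subseteq K[x^{\pm1}]$. By symmetry these two
rings are equal. Their unit group modulo $K^\times$ is infinite cyclic, generated
by $x$ and also by $w$. Hence $w\in K^\times x$ or
$w\in K^\times x^{-1}=K^\times x'_{k;t}$.

Replacing $t$ by its neighbor in direction $k$ if necessary, we may assume that
$w=ax$ with $a\in K^\times$. Now $w\in L[x^{\pm1}]$ gives $a\in L$, and
$x\in L[w^{\pm1}]$ gives $a^{-1}\in L$. So $w$ is a unit of $L_t$, and by Lemma
\ref{unit} the monomial $a$ has nonnegative exponents. Thus $a\in\cA$, and $w=x$
by Lemma \ref{divide}.
\end{proof}

\section{Proof of Conjecture \ref{conj} for generalized cluster algebras}

\subsection{On Conjecture \ref{conj}(b)}
We first see how much of a seed is visible in its exchange polynomials.

\begin{Lemma}\label{sign}
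Suppose that $x_{i;t}=x_{\sigma(i);s}$ for all $i$, where $\sigma\in S_n$, and
that $B_s$ has no zero column. Then for each $k$ we have $r_k=r_{\sigma(k)}$, and
there is a sign $\epsilon_k$ with
\[
b^t_{ik}=\epsilon_k\,b^s_{\sigma(i)\sigma(k)}\qquad\text{for all } i.
\]
If $\epsilon_k=1$, then $y_{k;t}=y_{\sigma(k);s}$ and $z_{k,m}=z_{\sigma(k),m}$
for all $m$.
\end{Lemma}

\begin{proof}
Apply Proposition \ref{two} to $X_t$ and the cluster of
$\mu_{\sigma(k)}(\Sigma_s)$. Since $x'_{\sigma(k);s}\neq x_{\sigma(k);s}=x_{k;t}$,
we get $x'_{\sigma(k);s}=x'_{k;t}$. Therefore $P_{k;t}=P_{\sigma(k);s}$.

Regard both sides as polynomials in $X_t$. By \eqref{P}, the exponent vectors on
the right form an arithmetic progression of $r_{\sigma(k)}+1$ distinct terms,
with difference $(b^s_{\sigma(i)\sigma(k)})_i\ne0$. Those on the left form a
progression of $r_k+1$ terms with difference $(b^t_{ik})_i$. The two sets of
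exponent vectors coincide. So the second difference is also nonzero, the lengths
agree, and the differences agree up to sign.

If $\epsilon_k=1$, then the $m$-th terms on the two sides are equal. Dividing the
$m$-th coefficient by the $0$-th gives
$z_{k,m}y_{k;t}^m=z_{\sigma(k),m}y_{\sigma(k);s}^m$. Taking $m=r_k$ yields
$y_{k;t}=y_{\sigma(k);s}$, as $\PP$ is torsion-free. The equality of the $z$'s
follows.
\end{proof}

Two extra indices now remove both the signs and the restriction on the columns.

\begin{Proposition}\label{rigid}
Suppose that $x_{i;t}=x_{\sigma(i);s}$ for all $i$, where $\sigma\in S_n$. Then
\eqref{equiv} holds, and $r_k=r_{\sigma(k)}$ and $z_{k,m}=z_{\sigma(k),m}$ for
all $k,m$.
\end{Proposition}

\begin{proof}
Choose $T$ with $TB_s$ skew-symmetric, and let $\mathbf 1$ be the column of $n$
ones. The matrix
\[
\widetilde B_s=\begin{pmatrix}B_s&\mathbf 1&0\\
-\mathbf 1^{\top}T&0&-1\\ 0&1&0\end{pmatrix}
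\]
is skew-symmetrized by $\mathrm{diag}(T,1,1)$ and has no zero column. Let
$\widetilde M$ be the pattern of rank $n+2$ over $\PP$ whose seed at $s$ is
$((X_s,x_{n+1},x_{n+2}),(Y_s,1,1),\widetilde B_s)$. Here $x_{n+1},x_{n+2}$ are new
variables, $r_{n+1}=r_{n+2}=1$, and the other $r_k$ and $z_{k,m}$ are those of
$M$. View $\TT_n$ as the subtree of $\TT_{n+2}$ reached from $s$ by the labels
$1,\dots,n$.

For every $u\in\TT_n$ the following hold, by induction on the distance from $s$.
\begin{enumerate}
\item The upper left block of $\widetilde B_u$ is $B_u$, the first $n$ entries of
$\widetilde Y_u$ are $Y_u$, and the last two entries of $\widetilde X_u$ are
$x_{n+1},x_{n+2}$.
\item The last row of $\widetilde B_u$ is $(0,\dots,0,1,0)$.
\item $\bd^s(\widetilde x_{i;u})=(\bd^s(x_{i;u}),0,0)$ for $i\le n$.
\end{enumerate}
Statement (1) is read off from the mutation rules. Statement (2) holds because a
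mutation in direction $k$ does not change a row whose $k$-th entry is $0$. For
(3), use \eqref{rec} with $k\le n$. The vectors $\bd^s(x_l)=-\be_l$ with $l>n$
contribute nothing to the first $n$ coordinates, and in a coordinate $l>n$ the
recursion gives
$\max\{-[\widetilde q^{\,u}_{lk}]_+,-[-\widetilde q^{\,u}_{lk}]_+\}=0$.

Extend $\sigma$ by fixing $n+1$ and $n+2$. By (1), (3) and Proposition
\ref{criterion} for $\widetilde M$, we have
$\widetilde x_{i;t}=\widetilde x_{\sigma(i);s}$ for all $i\le n+2$. So Lemma
\ref{sign} applies to $\widetilde M$ and gives signs $\epsilon_k$.

By (2), $\widetilde b^{\,t}_{n+2,n+1}=1=\widetilde b^{\,s}_{n+2,n+1}$, so
$\epsilon_{n+1}=1$. Hence
$\widetilde b^{\,t}_{k,n+1}=\widetilde b^{\,s}_{\sigma(k),n+1}=1$ for each
$k\le n$. By skew-symmetrizability, $\widetilde b^{\,t}_{n+1,k}$ and
$\widetilde b^{\,s}_{n+1,\sigma(k)}$ are both negative, so $\epsilon_k=1$. All
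the assertions now follow from Lemma \ref{sign} and (1).
\end{proof}

\subsection{The main theorem}

\begin{Theorem}\label{main}
Let $M$ be an $(R,Z)$-cluster pattern over any semifield $\PP$, with initial seed
$(X_{t_0},Y_{t_0},B_{t_0})$.

(a) The relation $\simeq$ on $\TT_n$, and hence the graph $\Gamma_M$, depends
only on the matrix $B_{t_0}R$. In particular, for given $R$ it depends only on
$B_{t_0}$.

(b) If $X_t=X_s$ as sets, then $\Sigma_t\simeq\Sigma_s$.

(c) The classes of $\Sigma_t$ and $\Sigma_s$ are joined in $\Gamma_M$ if and only
if $|X_t\cap X_s|=n-1$.
\end{Theorem}

\begin{proof}
Part (b) is contained in Proposition \ref{rigid}.

(a) By (b) and Proposition \ref{criterion}, $\Sigma_t\simeq\Sigma_s$ if and only
if there is $\sigma\in S_n$ with $\bd^s(x_{i;t})=-\be_{\sigma(i)}$ for all $i$.
By Lemma \ref{free}(ii), these vectors are computed from the matrices $Q_u$
alone. By Remark \ref{basic}(ii), all $Q_u$ are determined by $B_{t_0}R$.

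(c) Adjacent seeds share exactly $n-1$ cluster variables by Remark
\ref{basic}(iii). Conversely, suppose that $|X_t\cap X_s|=n-1$ and
$x_{k;t}\notin X_s$. By Proposition \ref{two}, $X_s$ is as a set the cluster of
$\mu_k(\Sigma_t)$. So $\Sigma_s\simeq\mu_k(\Sigma_t)$ by (b).
\end{proof}

Part (a) contains \cite[Corollaries 4.24 and 4.25]{CL}:

\begin{Corollary}
The pattern $M$ has the same exchange graph as any standard cluster pattern with
initial matrix $B_{t_0}R$. In particular, one is of finite type if and only if
the other is.
\end{Corollary}

\subsection{The $D$-matrix pattern and the cluster formula}
Neither result of this subsection is needed for Theorem \ref{main}. We include
them so that the other principal statements of \cite{CL} are also covered. The
first says that $\Gamma_M$ is the exchange graph of the {\bf $D$-matrix pattern},
which attaches to $t$ the matrix $Q_t$ and the vectors
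$\bd_i^t=\bd^{t_0}(x_{i;t})$.

\begin{Corollary}[{\cite[Theorem 4.22]{CL}}]
We have $\Sigma_t\simeq\Sigma_s$ if and only if, for some $\sigma\in S_n$ and all
$i,j$,
\begin{equation}\label{D}
\bd_i^t=\bd^s_{\sigma(i)},\qquad q^t_{ij}=q^s_{\sigma(i)\sigma(j)}.
\end{equation}
\end{Corollary}

\begin{proof}
If \eqref{equiv} holds, then $\sigma$ preserves $R$ by Proposition \ref{rigid},
and \eqref{D} follows. Conversely, by \eqref{rec} and Remark \ref{basic}(ii),
condition \eqref{D} persists when $t$ moves along the edge $k$ and $s$ moves
along the edge $\sigma(k)$. Move in this way until $s$ reaches $t_0$, and let $u$
be the vertex reached by $t$. Then $\bd_i^u=-\be_{\sigma(i)}$ for all $i$. By
Propositions \ref{criterion} and \ref{rigid}, \eqref{equiv} holds for the pair
$(u,t_0)$, and $\sigma$ preserves $R$ and $Z$. Consequently \eqref{equiv} also
persists under these moves, and we retrace them to $(t,s)$.
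\end{proof}

The second is the invariance of the compatible $2$-form used in \cite{GSV}. Let
$T=\mathrm{diag}(\tau_1,\dots,\tau_n)$ skew-symmetrize the matrices $B_t$, and
let $H$ have entries
$H_{ij}=(x_{i;s}/x_{j;t})\,\partial x_{j;t}/\partial x_{i;s}$.

\begin{Proposition}[Cluster formula, {\cite[Theorem 3.5]{CL}}]
We have $HB_tT^{-1}H^\top=B_sT^{-1}$ and $\det H=(-1)^\ell$, where $\ell$ is the
distance between $s$ and $t$.
\end{Proposition}

\begin{proof}
Put $\xi_i=dx_i/x_i$, treating $\ZP$ as constants. It suffices to show that
$\mu_k$ fixes $\omega=\sum_{i,j}\tau_j^{-1}b_{ij}\,\xi_i\wedge\xi_j$ and negates
$\xi_1\wedge\dots\wedge\xi_n$. Let $\alpha=\sum_i[b_{ik}]_+\xi_i$ and
$\beta=\sum_i[-b_{ik}]_+\xi_i$. By \eqref{P},
$\xi_k+\xi_k'=r_k\beta+h(\alpha-\beta)$ for some $h\in\cF$. The right side does
not involve $\xi_k$, which proves the second claim. The terms of $\omega$ with
$k\in\{i,j\}$ change by
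\[
-2\tau_k^{-1}(\alpha-\beta)\wedge(\xi_k+\xi_k')=-2r_k\tau_k^{-1}\alpha\wedge\beta.
\]
By \eqref{mut} and $\tau_j^{-1}b_{kj}=-\tau_k^{-1}b_{jk}$, the other terms change
by
\[
r_k\tau_k^{-1}\bigl((\alpha-\beta)\wedge\alpha-\alpha\wedge(\alpha-\beta)\bigr)
=2r_k\tau_k^{-1}\alpha\wedge\beta.
\]
The two changes cancel.
\end{proof}

\end{document}
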